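\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newt\relax
\end{document}
```

```latex
\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{standing}{Standing assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\pr}{\operatorname{par}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
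\newcommand{\lspan}{\operatorname{span}}

\title[Classifying the dynamics on $2$-graph algebras]{KMS states and the classification of the dynamics on the $C^*$-algebras of $2$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to conjugacy the gauge actions on the $C^*$-algebras of finite graphs of rank two which are primitive and aperiodic. This also classifies every one-parameter dynamics which winds densely around the gauge torus. The invariant has two parts. One is the dimension module, which depends only on the vertex matrices. The other is a parity, which is the determinant of the factorisation rule with respect to the KMS state.

We compute the invariant for graphs with one or two vertices. For example, when $\ln m$ and $\ln n$ are rationally independent, the $(mn)!$ graphs with one vertex, $m$ blue loops and $n$ red loops give exactly one dynamical system if $mn$ is even, and exactly two if $mn$ is odd.
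\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebra of a graph of rank $k$ carries a gauge action $\gamma$ of $\TT^k$ \cite{KP}, and each $r\in\R^k$ gives a dynamics $\alpha^r_t=\gamma_{e^{itr}}$. For finite graphs, the equilibrium states of these systems and their Toeplitz extensions are now well understood. An Huef, Laca, Raeburn and Sims treated strongly connected graphs \cite{aHLRS2,aHLRS3}. They singled out a \emph{preferred dynamics}, for which $r_i$ is the logarithm of the spectral radius of the $i$th vertex matrix. An Huef, Kang and Raeburn then took up reducible graphs \cite{aHKR}. They showed that the states at the critical temperature are governed by particular strongly connected components, and often factor through the graph algebra of a single component. Their analysis was continued in \cite{FaHR} and completed by Christensen \cite{Ch}.

A theme of this work is that KMS states reflect the structure of the system. However, they reflect only part of it. Suppose that the coordinates of $r$ are rationally independent, as they are in the uniqueness theorems of \cite{aHLRS2,aHKR}. Then the KMS states are computed from the vertex matrices, and the factorisation rule of the graph plays no role. So one would like to know how much of the graph the dynamical system itself remembers, and when two of these systems are isomorphic. For such $r$ the dynamics has dense image in the torus, and this is the problem of classifying gauge actions up to conjugacy.

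For primitive graphs of rank one, the answer is a theorem of Bratteli and Kishimoto \cite{BK}, which builds on \cite{EK}: up to stabilisation, the gauge action is classified by Krieger's dimension module. The same invariant is the subject of Hazrat's graded classification conjecture \cite{Haz}, and it has also been studied for higher-rank graphs (see \cite{HLM}, for example). But we know of no earlier classification of gauge actions in rank greater than one. The theorem of Gabe and Szab\'o \cite{GS} does not apply, because the fixed-point algebra is finite. In rank two, duality turns the problem into one about actions of $\Z^2$ on AF algebras. The classification theorems for such actions in \cite{Nak,KM,Mat,MS} concern unital algebras and actions which are trivial on $K_0$, whereas the actions which arise here scale the trace.

Here we solve the problem for finite $2$-graphs which are primitive and aperiodic. To each isomorphism $\kappa$ between the dimension modules of two such graphs we attach a \emph{parity} $\pr(\kappa)$, which is an element of order at most two in a quotient of $\R$. Our main theorem says that the gauge actions are conjugate if and only if there is an isomorphism $\kappa$ with $\pr(\kappa)=0$ (Theorem~\ref{main}).

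The parity is explicit. Suppose, for instance, that the two graphs have the same skeleton and that $\kappa$ is the identity. The two factorisation rules differ by a permutation of the paths of degree $(1,1)$ from $w$ to $v$, and we set $S(v,w)=0$ or $1$ according as this permutation is even or odd. Let $x$ and $y$ be the common right and left Perron-Frobenius eigenvectors of the vertex matrices, and let $\rho_1,\rho_2$ be the spectral radii. Then $\pr(\kappa)=0$ precisely when
\[
\sum_{v,w}y_vS(v,w)x_w\in 2\lspan_{\Z}\big\{\rho_1^a\rho_2^b\,y_vx_w:a,b\in\Z,\ v,w\in\Lambda^0\big\}.
\]
So the Perron-Frobenius data which determine the KMS state also decide the classification problem. It follows that the direct analogue of the Bratteli--Kishimoto theorem is false in rank two, already for graphs with one vertex. It also follows that the failure is small: a skeleton with $N$ vertices supports at most $2^N$ of these dynamical systems.

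Our proof follows the plan which R{\o}rdam used for Cuntz-Krieger algebras \cite{R1}. We describe homomorphisms by finitely many unitaries, and compare them using Rokhlin towers, in the manner of Herman and Ocneanu \cite{HO}. The two-dimensional form of that argument is due to Nakamura \cite{Nak} and to Katsura and Matui \cite{KM}, and our parity is a relative of the determinant invariants in \cite{KM,Mat,MS}. Two things make the plan work for $2$-graphs. First, the determinant for the KMS state turns out to be the only obstruction to imposing the factorisation rule. Second, we can build Rokhlin towers by averaging isometries of nonzero degree, and so we do not need the approximate innerness assumed in \cite{Mat}.

\subsection*{Contents} We set out our conventions in \S\ref{secback}. In \S\ref{secpar} we introduce families of partial isometries which satisfy all the Cuntz-Krieger relations except the factorisation rule, and we use them to define and compute the parity. We construct the Rokhlin towers in \S\ref{secrok}. In \S\ref{seceu} we prove existence and uniqueness theorems for equivariant homomorphisms, and in \S\ref{secclass} we deduce the classification. We apply it to graphs with one or two vertices in \S\ref{secex}. An appendix contains two lemmas about unitaries in AF algebras.

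\section{Background}\label{secback}

\subsection{Graphs of rank two and their algebras}
We use the conventions of \cite{aHKR}. Suppose that $\Lambda$ is a finite $2$-graph. Its vertex matrices are given by $A_i(v,w)=|v\Lambda^{e_i}w|$, and we write $A^n=A_1^{n_1}A_2^{n_2}$. Edges of degree $e_1$ are blue and edges of degree $e_2$ are red. Each path of degree $(1,1)$ has factorisations $ef=f'e'$ with $e,e'$ blue and $f,f'$ red. The resulting bijection between blue-red and red-blue paths is the \emph{factorisation rule}. The skeleton and the rule determine $\Lambda$, and every bijection which preserves ranges and sources is the rule of a $2$-graph \cite[\S6]{KP}.

We say that $\Lambda$ is \emph{primitive} if some power of $A_1A_2$ has strictly positive entries. Then $\Lambda$ is strongly connected, and has no sinks or sources. It is \emph{aperiodic} if there is an infinite path whose shifts by the elements of $\N^2$ are all different. A primitive graph which is not aperiodic has $A^m=A^n$ for some $m\neq n$ \cite[\S5]{aHLRS3}. So aperiodicity is automatic when $\ln\rho(A_1)$ and $\ln\rho(A_2)$ are rationally independent.

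\begin{standing}
All graphs in this paper are finite, primitive, aperiodic $2$-graphs.
\end{standing}

The algebra $C^*(\Lambda)$ is universal for partial isometries $\{s_\lambda:\lambda\in\Lambda\}$ such that the $s_v$ are mutually orthogonal projections, $s_\lambda s_\mu=s_{\lambda\mu}$ when $s(\lambda)=r(\mu)$, $s_\lambda^*s_\lambda=s_{s(\lambda)}$, and $s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*$. The gauge action satisfies $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$. An element $a$ has \emph{degree} $n\in\Z^2$ if $\gamma_z(a)=z^na$ for all $z$, and the elements of degree $0$ form the \emph{core}. Homomorphisms between graph algebras will be unital, and they are \emph{equivariant} if they intertwine the gauge actions. We write $\phi\approx\psi$ if there are unitaries $V_n$ in the core of the codomain such that $\Ad V_n\circ\phi\to\psi$ pointwise. This is an equivalence relation on equivariant homomorphisms, and it is compatible with composition.

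\subsection{The KMS state}
The matrix $A_1A_2$ has strictly positive right and left eigenvectors $x$ and $y$, which are unique once we require $\sum_vx_v=1$ and $y\cdot x=1$. Since $A_i$ commutes with $A_1A_2$, they are also eigenvectors for $A_i$, with eigenvalue $\rho_i:=\rho(A_i)$. We write $\rho^n=\rho_1^{n_1}\rho_2^{n_2}$ and $P_i=\rho_i^{-1}A_i$. Then $(P_1P_2)^l\to xy^T$ as $l\to\infty$, and hence
\begin{equation}\label{PF}
1-P_1P_2\text{ is invertible on }y^\perp:=\{m\in\R^{\Lambda^0}:y\cdot m=0\}.
\end{equation}
Aperiodicity rules out the case $A_1A_2=(1)$, so $\rho_1\rho_2>1$.

The core is the closure of the union of the finite-dimensional algebras $\mathcal F_n=\lspan\{s_\mu s_\nu^*:\mu,\nu\in\Lambda^n\}$. By primitivity it is simple, and has a unique tracial state $\tau$. This is the restriction of the KMS$_1$ state for the preferred dynamics \cite{aHLRS2}. We have $\tau(s_\mu s_\mu^*)=\rho^{-d(\mu)}x_{s(\mu)}$, and the KMS condition says that
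\begin{equation}\label{KMS}
\tau(ab)=\rho^{-n}\tau(ba)\quad\text{when $a$ has degree $n$ and $b$ has degree $-n$.}
\end{equation}

\subsection{The dimension module}
We write $G_\Lambda$ for the ordered $K_0$-group of the core. It is the direct limit of the groups $K_0(\mathcal F_n)=\Z^{\Lambda^0}$. So it has generators $[v,n]=[s_\mu s_\mu^*]$ for $\mu\in\Lambda^nv$, and relations $[v,n]=\sum_wA^m(v,w)[w,n+m]$. The formulas $\theta_i[v,n]=[v,n+e_i]$ define commuting order automorphisms, and $\tau\circ\theta_i=\rho_i^{-1}\tau$. The \emph{dimension module} of $\Lambda$ is $G_\Lambda$ together with $\theta_1$, $\theta_2$ and the class $[1]=\sum_v[v,0]$. It depends only on the vertex matrices. A \emph{morphism} $\kappa:G_\Lambda\to G_\Gamma$ is a positive homomorphism which preserves $[1]$ and commutes with the $\theta_i$. An \emph{isomorphism} is a morphism with an inverse morphism.

If $W$ is an isometry of degree $e_i$, then $[WpW^*]=\theta_i[p]$ for every projection $p$ in the core. This is clear when $W=\sum_vs_{e(v)}$ for a choice of edges $e(v)\in\Lambda^{e_i}v$, and for any other $W'$ the element $W'W^*$ lies in the core. So each equivariant homomorphism $\phi$ induces a morphism $\phi_*$ of dimension modules.

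\section{The parity of a morphism}\label{secpar}

We fix a morphism $\kappa:G_\Lambda\to G_\Gamma$. We write $D=C^*(\Gamma)$ and $D_0$ for its core, and we write $B_i$, $x'$, $y'$ for the vertex matrices and eigenvectors of $\Gamma$. Since $G_\Lambda$ has a unique state, we have $\tau\circ\kappa=\tau$. In particular, $\rho(B_i)=\rho(A_i)=\rho_i$.

Choose projections $\{Q_v:v\in\Lambda^0\}$ in $D_0$ such that $\sum_vQ_v=1$ and $[Q_v]=\kappa[v,0]$. Any two choices are conjugate by a unitary in $D_0$, so the choice will not matter. We set
\[
C:=\bigoplus_{v\in\Lambda^0}Q_vD_0Q_v,\qquad \btau(a):=\big(\tau(Q_va)\big)_{v\in\Lambda^0}\quad\text{for $a\in C$.}
\]
Each summand of $C$ is a simple AF algebra with a unique tracial state and with $K_0$-group $G_\Gamma$, and $\btau(1)=x$.

\subsection{Skeleton families}
A \emph{skeleton family} $T$ consists of an element $T_e\in D$ of degree $d(e)$ for each edge $e$ of $\Lambda$, such that
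\[
T_e^*T_e=Q_{s(e)}\quad\text{and}\quad Q_v=\sum_{e\in v\Lambda^{e_i}}T_eT_e^*\quad\text{for $i=1,2$.}
\]

\begin{lem}\label{exist}
Skeleton families exist.
\end{lem}

\begin{proof}
For large $n\in\N^2$ there is a matrix $R$ with entries in $\N$ such that $\kappa[v,0]=\sum_wR(v,w)[w,n]$. Apply $\kappa$ to the relations $[v,0]=\sum_uA_i(v,u)\theta_i[u,0]$ and $[1]=\sum_v[v,0]$. The resulting identities hold at a finite stage of the direct limit. So after increasing $n$ we have $A_iR=RB_i$ and $\sum_vR(v,w)=|\Gamma^nw|$.

Partition $\Gamma^n$ into sets $E_v$ such that $E_v$ contains $R(v,w)$ paths with source $w$. Since $A_iR=RB_i$, for each $v$ and $i$ there is a bijection $(e,\mu)\mapsto e\cdot\mu$ of $\{(e,\mu):e\in v\Lambda^{e_i},\ \mu\in E_{s(e)}\}$ onto $E_v\Gamma^{e_i}$ such that $s(e\cdot\mu)=s(\mu)$. Now take
\begin{equation}\label{permfam}
Q_v=\sum_{\mu\in E_v}s_\mu s_\mu^*\quad\text{and}\quad T_e=\sum_{\mu\in E_{s(e)}}s_{e\cdot\mu}s_\mu^*.\qedhere
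\end{equation}
\end{proof}

Suppose that $T$ is a skeleton family. The formula $\sigma_i(a)=\sum_{e\in\Lambda^{e_i}}T_eaT_e^*$ defines a unital endomorphism of $C$, and $T_ea=\sigma_i(a)T_e$ for $e\in\Lambda^{e_i}$ and $a\in C$. From \eqref{KMS} we get
\begin{equation}\label{tracesigma}
\btau(\sigma_i(a))=P_i\btau(a).
\end{equation}
The \emph{curvature} of $T$ is the unitary
\[
c(T):=\sum_{ef=f'e'\in\Lambda^{(1,1)}}T_eT_f(T_{f'}T_{e'})^*\in C,
\]
and it satisfies $T_eT_f=c(T)T_{f'}T_{e'}$. We say that $T$ is \emph{flat} if $c(T)=1$.

We will need the same constructions for longer paths. A word $I=i_1\cdots i_l$ in the letters $1,2$ has degree $d(I)=\sum_je_{i_j}$. Each $\lambda\in\Lambda^{d(I)}$ is uniquely a product of edges of degrees $e_{i_1},\dots,e_{i_l}$, and we write $T_{I,\lambda}$ for the corresponding product of the $T_e$. We set $\sigma_I=\sigma_{i_1}\circ\cdots\circ\sigma_{i_l}$. When $d(I)=d(J)$, the element $c_{I,J}(T):=\sum_\lambda T_{I,\lambda}T_{J,\lambda}^*$ is a unitary in $C$, and
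\begin{equation}\label{words}
\sigma_I=\Ad c_{I,J}(T)\circ\sigma_J,\qquad c_{I12J,\,I21J}(T)=\sigma_I(c(T));
\end{equation}
in the second formula $I$ and $J$ are arbitrary words. Since $c_{I,J}c_{J,K}=c_{I,K}$, each $c_{I,J}(T)$ with $I$ of length $l$ is a product of at most $l^2$ factors of the form $\sigma_K(c(T))^{\pm1}$. In particular, if $T$ is flat then $T_{I,\lambda}$ depends only on $\lambda$. So the flat families are exactly the families $T_e=\phi(s_e)$ for equivariant homomorphisms $\phi:C^*(\Lambda)\to D$ with $\phi(s_v)=Q_v$. These homomorphisms satisfy $\phi_*=\kappa$.

For $u=(u_1,u_2)\in\UU(C)^2$ we get a new skeleton family $uT$ by setting $(uT)_e=u_iT_e$ for $e\in\Lambda^{e_i}$. Every skeleton family $T'$ has this form for a unique $u$, namely $u_i=\sum_{e\in\Lambda^{e_i}}T'_eT_e^*$. With $\dist(T,uT):=\max_i\|u_i-1\|$, the skeleton families form a complete and path-connected metric space. For $V\in\UU(C)$ we have $VTV^*=uT$ with $u_i=V\sigma_i(V)^*$. If we set $u_I=u_{i_1}\sigma_{i_1}(u_{i_2})\cdots\sigma_{i_1\cdots i_{l-1}}(u_{i_l})$, then $(uT)_{I,\lambda}=u_IT_{I,\lambda}$. Hence
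\begin{equation}\label{perturb}
c_{I,J}(uT)=u_Ic_{I,J}(T)u_J^*,\qquad c(uT)=u_1\sigma_1(u_2)\,c(T)\,\sigma_2(u_1)^*u_2^*.
\end{equation}

\subsection{Determinants}
Paths are continuous, and homotopies of paths fix the endpoints. Since $C$ is AF, the group $\UU(C)$ is path connected and $\pi_1(\UU(C))$ is naturally isomorphic to $K_0(C)$. For a path $\xi$ in $\UU(C)$ and a fine partition $(t_j)$ of its domain, we set
\[
\Delta(\xi):=\frac1{2\pi i}\sum_j\btau\big(\log\big(\xi(t_{j+1})\xi(t_j)^*\big)\big)\in\R^{\Lambda^0}.
\]
This is the determinant of de la Harpe and Skandalis \cite{dHS}. It depends only on the homotopy class of $\xi$. It is additive for concatenation and for pointwise products, and on loops it agrees with $\btau:K_0(C)\to\R^{\Lambda^0}$. So as $\xi$ runs through the loops, $y\cdot\Delta(\xi)$ runs through the group
\[
\Xi:=\sum_{v\in\Lambda^0}y_v\,\tau(G_\Gamma)=\lspan_\Z\big\{\rho^{n}y_vx'_w:n\in\Z^2,\ v\in\Lambda^0,\ w\in\Gamma^0\big\}.
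\]

Suppose that $T(t)=u(t)T$ is a path of skeleton families. Then \eqref{tracesigma} and \eqref{perturb} give
\begin{equation}\label{detcurv}
\Delta\big(c(T(\cdot))\big)=(1-P_2)\Delta(u_1)-(1-P_1)\Delta(u_2)\in y^\perp.
\end{equation}
A \emph{framing} of $T$ is a path $\xi$ in $\UU(C)$ from $1$ to $c(T)$. A flat family has the constant framing, which we denote by $1$. We \emph{transport} $\xi$ along a path $T(t)$ starting at $T$ by concatenating it with $c(T(\cdot))$. We write $(T,\xi)\sim(T',\xi')$ if there is a path from $T$ to $T'$ which transports $\xi$ to a framing homotopic to $\xi'$. This is an equivalence relation, and by \eqref{detcurv} it preserves $y\cdot\Delta(\xi)$. Therefore the \emph{parity}
\[
\pr(\kappa):=y\cdot\Delta(\xi)+\Xi\in\R/\Xi
\]
does not depend on $T$ or $\xi$. It vanishes if and only if there is a framed family with $y\cdot\Delta(\xi)=0$. In particular, it vanishes if $\kappa=\phi_*$ for an equivariant homomorphism $\phi$.

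To compute the parity, we use the bijections in the proof of Lemma~\ref{exist}, extended by $e\cdot(\mu\nu):=(e\cdot\mu)\nu$. As $ef=f'e'$ runs through $v\Lambda^{(1,1)}$ and $\mu$ runs through $E_{s(f)}$, the assignment
\[
f'\cdot(e'\cdot\mu)\longmapsto e\cdot(f\cdot\mu)
\]
defines a permutation of each set $E_v\Gamma^{(1,1)}w$. Let $S(v,w)$ be $0$ if this permutation is even, and $1$ if it is odd.

\begin{prop}\label{formula}
We have $2\pr(\kappa)=0$, and $\pr(\kappa)=0$ if and only if $y^TSx'\in2\Xi$.
\end{prop}

\begin{proof}
Let $T$ be the family \eqref{permfam}, and write $m=n+(1,1)$. Then $c(T)$ lies in $\bigoplus_vQ_v\mathcal F_mQ_v$, and its component in the matrix algebra indexed by $E_v\Gamma^{(1,1)}w$ is the matrix of the above permutation. So it is $e^{2\pi ih}$, where the matrix trace of the $(v,w)$ component of $h$ lies in $\frac12S(v,w)+\Z$. The minimal projections in this component have trace $\rho^{-m}x'_w$. The framing $e^{2\pi ith}$ therefore gives $\pr(\kappa)=\frac12\rho^{-m}y^TSx'+\Xi$. Since $\rho^m\Xi=\Xi$ and $y^TSx'\in\Xi$, the result follows.
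\end{proof}

When $\Lambda$ and $\Gamma$ have the same skeleton and $\kappa=\id$, we can take $n=0$ and $e\cdot s(e)=e$. Then $S$ is the matrix described in the introduction.

\section{A Rokhlin property}\label{secrok}

This section concerns only $D=C^*(\Gamma)$. Fix a free ultrafilter $\omega$ on $\N$. Let $\ZZ_n$ be the set of elements of the ultrapower $D_\omega$ which commute with $D_0$ and are represented by sequences of elements of degree $n$. We write $\ZZ$ for the $C^*$-algebra $\ZZ_0$, and $\tau$ for the limit trace on $(D_0)_\omega$. When $a$ commutes with the vertex projections and $m\in\N^2$, we set
\[
\beta_m(a):=\sum_{\mu\in\Gamma^m}s_\mu as_\mu^*.
\]
These maps are unital and multiplicative, $\beta_m\beta_n=\beta_{m+n}$, and $\beta_m(a)$ commutes with $\mathcal F_m$.

\begin{lem}\label{central}
The maps $\beta_m$ extend to an action of $\Z^2$ on $\lspan\bigcup_n\ZZ_n$ which preserves each $\ZZ_n$. Suppose that $z\in\ZZ$. Then $az=\beta_{e_i}(z)a$ for $a\in D$ of degree $e_i$, $\tau(az)=\tau(a)\tau(z)$ for $a\in D_0$, and $\tau(\beta_g(z))=\tau(z)$ for $g\in\Z^2$.
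\end{lem}

\begin{proof}
If $z\in\ZZ_n$, then $\beta_m(z)$ commutes with $\mathcal F_l$ for all $l\geq m$, so it belongs to $\ZZ_n$. If $a$ has degree $e_i$, then $a=\sum_es_e(s_e^*a)$ with $s_e^*a\in D_0$, and hence $az=\beta_{e_i}(z)a$. Let $W$ be an isometry of degree $e_i$. Then $W^*\beta_{e_i}(z)W=z$. Since $z$ commutes with $WD_0W^*$ and with each $s_eW^*$, we also have $W^*zW\in\ZZ_n$ and $\beta_{e_i}(W^*zW)=z$. So $\beta_{e_i}$ is invertible.

For positive $z\in\ZZ$, the functional $a\mapsto\tau(az)$ is a trace on $D_0$, and hence is a multiple of $\tau$. Using this and \eqref{KMS}, we get $\tau(s_ezs_e^*)=\tau(s_es_e^*)\tau(z)$, and the last assertion follows.
\end{proof}

We use three standard properties of $\ZZ$.
\begin{itemize}
\item[(Z1)] Suppose that $A$ and $A'$ are separable, unital, $\beta$-invariant subalgebras of $\ZZ$. Then there is a unital equivariant homomorphism $\iota:A'\to\ZZ$ whose range commutes with $A$, such that $\tau(a\iota(a'))=\tau(a)\tau(a')$ for $a\in A$ and $a'\in A'$. We call $\iota(a')$ an \emph{independent copy} of $a'$.
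\item[(Z2)] If $p,q\in\ZZ$ are projections with $\tau(p)<\tau(q)$, then $p$ is equivalent in $\ZZ$ to a subprojection of $q$.
\item[(Z3)] Consider finitely many norm and trace conditions on $*$-polynomials in unknown contractions, their images under $\beta$, and given elements of $\ZZ$. If they can be satisfied in $\ZZ$ with arbitrarily small error, then they can be satisfied exactly.
\end{itemize}
Property (Z1) is proved by reindexing the sequences which represent $A'$, and (Z3) is Kirchberg's $\epsilon$-test \cite[Lemma~3.1]{KR}. For (Z2), note that $D_0\cap\mathcal F_l'\cong\bigoplus_ffD_0f$, where $f$ runs through one minimal projection in each summand of $\mathcal F_l$. The projections in each $fD_0f$ are compared by $\tau$, and $\tau(fp)<\tau(fq)$ by Lemma~\ref{central}. So for each $l$, the terms of sequences representing $p$ and $q$ are, along $\omega$, close to projections in $D_0\cap\mathcal F_l'$ which are comparable there. A diagonal argument gives (Z2).

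\begin{lem}\label{marker}
Suppose that $F=\{0,\dots,M\}^2$. Then there is a projection $b\in\ZZ$ such that $\{\beta_g(b):g\in F\}$ are mutually orthogonal and $\tau(b)\geq(5|F|)^{-1}$.
\end{lem}

\begin{proof}
By aperiodicity there are an infinite path $z$ and $k\in\N^2$ such that the segments $z(g,g+k)$ for $g\in F$ are all different. Let $\lambda=z(0,k+(M,M))$. Suppose that a path $\mu$ contains $\lambda$ at both positions $g,h\in F$, and write $j=g\vee h$. Then $\mu(j,j+k)$ equals both $z(j-g,j-g+k)$ and $z(j-h,j-h+k)$, so $g=h$. Thus the projections $\{\beta_g(s_\lambda s_\lambda^*):g\in F\}$ are mutually orthogonal. The sequence $\beta_{(l,l)}(s_\lambda s_\lambda^*)$ defines a projection $f\in\ZZ$ with $\tau(f)=y'_{r(\lambda)}\tau(s_\lambda s_\lambda^*)>0$. Call a projection \emph{good} if all its translates commute and its translates by $F$ are mutually orthogonal. Then $f$ is good.

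Suppose that $b$ is good, and let $f'$ be a copy of $f$ which is independent of the translates of $b$. Then
\[
b':=b+f'\prod_{g\in F-F}(1-\beta_g(b))
\]
is good, and $\tau(b')\geq\tau(b)+\tau(f)(1-4|F|\tau(b))$. So while $\tau(b)<(5|F|)^{-1}$, this step increases the trace by at least $\tau(f)/5$. Finitely many steps give the result.
\end{proof}

We write $U_L$ for the cyclic shift on $\ell^2(\Z/L)$. Comparing eigenvalues shows that if $L$ divides $M$, then $U_M$ is unitarily equivalent to the tensor product of $U_L$ and a diagonal unitary. We say that a homomorphism $\varpi:M_L(\mathbb C)\to\ZZ$ is \emph{cyclic} if $\beta_{e_1}\circ\varpi=\varpi\circ\Ad U_L$ and $\beta_{e_2}\circ\varpi=\varpi$.

\begin{lem}\label{cyclic}
For each $L$ there is a cyclic homomorphism $\varpi:M_L(\mathbb C)\to\ZZ$ with $\tau(\varpi(1))=1$.
\end{lem}

\begin{proof}
Let $M$ be a multiple of $L$, let $F=\{0,\dots,2M\}^2$, and take $b$ from Lemma~\ref{marker}. For large $n=(k,k)$ there is a path $\mu_v\in v\Gamma^nv$ at every vertex, and $\rho^{-n}<\tau(b)/2$. The isometry $\sum_vs_{\mu_v}$ commutes with the vertex projections, so its images under the $\beta_{(l,l)}$ define an isometry $W\in\ZZ_n$. By \eqref{KMS} we have $\tau(WW^*)=\rho^{-n}$. Choose $q\in\N$ such that $\tau(b)/2\leq q\rho^{-n}<\tau(b)$. Using (Z2) to move the range of $W$, we get isometries $W_1,\dots,W_q\in\ZZ_n$ with mutually orthogonal ranges under $b$.

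The isometries $\beta_g(W_j)$ for $g\in F$ and $j\leq q$ have mutually orthogonal ranges. So the elements $\sum_j\beta_g(W_j)\beta_h(W_j)^*$ for $g,h\in F$ are matrix units in $\ZZ$, and they give a homomorphism $\Pi:B(\ell^2(F))\to\ZZ$. The automorphism $\beta_{e_i}$ shifts these matrix units by $e_i$, provided the indices stay in $F$. Each diagonal matrix unit has trace $q\rho^{-n}\geq(10|F|)^{-1}$.

Next we use Berg's technique \cite{Berg}. Let $U$ be the shift on $\ell^2(\Z)$, and define an isometry $Y:\ell^2(\Z/M)\to\ell^2(\{0,\dots,2M-1\})$ by
\[
Y\delta_j=\sin(\pi j/2M)\,\delta_j+\cos(\pi j/2M)\,\delta_{j+M}\quad\text{for $0\leq j<M$.}
\]
The vectors $(UY-YU_M)\delta_j$ have disjoint supports and norms at most $\pi/2M$, so $\|UY-YU_M\|\leq\pi/2M$. Thus the homomorphism $\Pi\circ\Ad(Y\otimes Y)$ intertwines $\Ad(U_M\otimes1)$ with $\beta_{e_1}$, and $\Ad(1\otimes U_M)$ with $\beta_{e_2}$, up to an error of $\pi/M$. It maps $1$ to a projection of trace at least $M^2/(10|F|)\geq1/90$. We restrict it to a unital copy of $M_L(\mathbb C)$ in the first tensor factor on which $\Ad U_M$ acts as $\Ad U_L$, and let $M\to\infty$. By (Z3), there is a cyclic homomorphism $\varpi_0$ with $\tau(\varpi_0(1))\geq1/90$.

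If $\varpi$ is cyclic and $\varpi_0'$ is an independent copy of $\varpi_0$, then $\varpi+(1-\varpi(1))\varpi_0'$ is cyclic. This step multiplies $1-\tau(\varpi(1))$ by at most $89/90$. Iterating it and applying (Z3) gives the result.
\end{proof}

We now absorb the remainder $1-\varpi(1)$, following an idea of Kishimoto \cite{Kis}. For $N\geq1$, let $X_N$ be the disjoint union of the four $\Z^2$-sets $\Z/N_1\times\Z/N_2$ with $N_1,N_2\in\{N,N+1\}$.

\begin{prop}\label{towers}
For each $N$ there are projections $\{p_n:n\in X_N\}$ in $\ZZ$ such that $\sum_np_n=1$ and $\beta_g(p_n)=p_{n+g}$ for all $g\in\Z^2$.
\end{prop}

\begin{proof}
Let $L>N$ be a multiple of $N$, and take $\varpi$ from Lemma~\ref{cyclic}. Diagonalising $U_L$ gives matrix units $\{m_{jk}:0\leq j,k<L\}$ for the range of $\varpi$ which are fixed by $\beta_{e_2}$ and satisfy $\beta_{e_1}(m_{jk})=e^{2\pi i(j-k)/L}m_{jk}$. The projections $m_{00}$ and $p:=1-\varpi(1)$ are $\beta$-invariant, and $\tau(p)=0$.

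We claim that there is a $\beta$-invariant $Z\in\ZZ$ with $Z^*Z=p$ and $ZZ^*\leq m_{00}$. Take $F=\{0,\dots,M\}^2$, and take $b$ as in Lemma~\ref{marker} and independent of $m_{00}$. Then $\tau(bm_{00})>0$, so (Z2) gives $Z_0$ with $Z_0^*Z_0=p$ and $Z_0Z_0^*\leq bm_{00}$. The element $Z=|F|^{-1/2}\sum_{g\in F}\beta_g(Z_0)$ satisfies $Z^*Z=p$, $m_{00}Z=Z$ and $\|\beta_{e_i}(Z)-Z\|\leq2(M+1)^{-1/2}$. So the claim follows from (Z3).

Set $Z_j=m_{j0}Z$ for $0\leq j<L$, and $Z_L=p$. The matrix units $m_{j0}(m_{00}-ZZ^*)m_{0k}$ and $Z_jZ_k^*$ define a unital homomorphism of $M_L(\mathbb C)\oplus M_{L+1}(\mathbb C)$ into $\ZZ$. Its range is fixed by $\beta_{e_2}$, and $\beta_{e_1}$ acts as $\Ad U_L$ on the first summand and as $\Ad(U_L\oplus1)$ on the second.

For $0\leq t<1$, each of the unitaries $U_L\oplus1$ and $U_{L-N}\oplus U_{N+1}$ has between $Lt$ and $Lt+3$ eigenvalues with argument in $[0,2\pi t]$. Matching their eigenvalues in order shows that $U_L\oplus1$ is within $6\pi/L$ of a unitary equivalent to $U_{L-N}\oplus U_{N+1}$. Since $N$ divides $L$ and $L-N$, we get a partition of unity in $\ZZ$ which is indexed by $\Z/N\sqcup\Z/(N+1)$, is fixed by $\beta_{e_2}$, and is cyclically permuted by $\beta_{e_1}$ up to an error of $12\pi/L$. Letting $L\to\infty$ and using (Z3) removes the error.

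By symmetry there is another such partition with the roles of $e_1$ and $e_2$ reversed, and by (Z1) we may assume that the two partitions commute. The products of their members are the required projections.
\end{proof}

\section{Existence and uniqueness of equivariant homomorphisms}\label{seceu}

We return to the situation of \S\ref{secpar}. For $m\in\R^{\Lambda^0}$, an inequality $|m|\leq\delta x$ is meant coordinatewise. We say that a path in $\UU(C)$ is \emph{$\delta$-small} if it is homotopic to a path which stays within $\delta$ of $1$. The pointwise product of a $\delta$-small path and a $\delta'$-small path is $(\delta+\delta')$-small. Hence a path which is uniformly within $\delta'$ of a $\delta$-small path is $(\delta+\delta')$-small. A $1$-small loop is null-homotopic.

\subsection{Using the towers}\label{transfer}
Fix a skeleton family $T$ and an integer $N$. Let $\tilde C$ be the algebra of functions from $X_N$ to $C$, and identify $C$ with the constant functions. Define endomorphisms of $\tilde C$ by
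\[
\tilde\sigma_i(a)(n+e_i)=\sigma_i(a(n)).
\]
The projections $p_n$ of Proposition~\ref{towers} commute with $C$, and $T_ep_n=p_{n+e_i}T_e$ for $e\in\Lambda^{e_i}$ by Lemma~\ref{central}. So $a\mapsto\sum_na(n)p_n$ is a homomorphism of $\tilde C$ into $C_\omega$ which fixes $C$ and intertwines $\tilde\sigma_i$ with $\sigma_i$.

Lift $\{p_n\}$ to partitions of unity $\{p_n^{(m)}\}$ by projections in $C$, and define unital completely positive maps $\Phi_m:\tilde C\to C$ by $\Phi_m(a)=\sum_np_n^{(m)}a(n)p_n^{(m)}$. As $m\to\omega$, these maps are asymptotically multiplicative, asymptotically fix $C$, and asymptotically intertwine $\tilde\sigma_i$ with $\sigma_i$. All these limits are uniform on compact sets. So on a compact set of unitaries we can define, for $\omega$-almost all $m$, a continuous map $\hat\Phi_m$ by taking the unitary part of $\Phi_m(a)$. Lemma~\ref{central} gives $\btau(\Phi_m(a))\to\sum_n\tau(p_n)\btau(a(n))$. Hence for each path $z$ in $\UU(\tilde C)$, with components $z_n$, we have
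\begin{equation}\label{detlimit}
\Delta(\hat\Phi_m\circ z)\longrightarrow\sum_{n\in X_N}\tau(p_n)\Delta(z_n).
\end{equation}

\subsection{Two approximation results}
The first result makes the curvature small.

\begin{prop}\label{flatten}
Suppose that $\xi$ is a framing of $T$ with $\Delta(\xi)=0$, and that $\delta>0$. Then there is a path $u(t)T$ starting at $T$ such that $|\Delta(u_i)|\leq\delta x$ for $i=1,2$, and which transports $\xi$ to a $\delta$-small framing.
\end{prop}

\begin{proof}
Choose $N>40/\delta$. For $j\geq0$, let $\xi_j$ be the pointwise product $\xi\,\sigma_2(\xi)\cdots\sigma_2^{j-1}(\xi)$. By \eqref{tracesigma} we have $\Delta(\xi_j)=0$.

Consider a component $\Z/N_1\times\Z/N_2$ of $X_N$. By Lemma~\ref{short}, $\xi_{N_2}$ is homotopic to a $40$-Lipschitz path $\zeta$ all of whose initial segments have determinant $0$. For $0\leq j\leq N_2$, set
\[
z_j(t):=\xi_j(t)\,\sigma_2^j\big(\zeta(t(1-j/N_2))\big).
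\]
Then $z_j(0)=1$, $\Delta(z_j)=0$, $z_0=\zeta$ and $z_{N_2}=\xi_{N_2}$. For $j<N_2$, the unitary
\[
z_{j+1}(t)^*\xi(t)\sigma_2(z_j(t))=\sigma_2^{j+1}\Big(\zeta\big(t(1-\tfrac{j+1}{N_2})\big)^*\zeta\big(t(1-\tfrac{j}{N_2})\big)\Big)
\]
is within $40/N$ of $1$.

Define a path $z$ in $\UU(\tilde C)$ by $z(t)(n_1,n_2)=z_{n_2}(t)$ for $0\leq n_2<N_2$, on each component of $X_N$. Consider the path $\eta=z^*\xi\,\tilde\sigma_2(z)$. Its components with $n_2\neq0$ stay within $40/N$ of $1$. A component with $n_2=0$ is the product of the null-homotopic loop $z_0^*z_{N_2}$ and a path which stays within $40/N$ of $1$. So $\eta$ is homotopic in $\UU(\tilde C)$ to a path which stays within $40/N$ of $1$.

Now take $u_1=(\hat\Phi_m\circ z)^*$ and $u_2=1$. By \eqref{detlimit}, $\Delta(u_1)\to0$ as $m\to\omega$. By \eqref{perturb} we have $c(u(t)T)=u_1(t)c(T)\sigma_2(u_1(t))^*$, so the transported framing is homotopic to the pointwise product $u_1\xi\sigma_2(u_1)^*$. The uniform distance between this path and $\hat\Phi_m\circ\eta$ tends to $0$. Applying $\hat\Phi_m$ to the homotopy of $\eta$ shows that the transported framing is $\delta$-small for $\omega$-almost all $m$.
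\end{proof}

The second result compares two families of small curvature. It is essential that $\delta$ does not depend on the families.

\begin{prop}\label{stable}
For each $\epsilon>0$ there exists $\delta>0$ with the following property. Suppose that $T(t)=u(t)T$ is a path from $T$ to $T'$, that $|\Delta(u_i)|\leq\delta x$ for $i=1,2$, and that the path $c(T(\cdot))$ is $\delta$-small. Then there exists $V\in\UU(C)$ such that $\dist(VTV^*,T')<\epsilon$.
\end{prop}

\begin{proof}
Let $K$ be the constant given by Lemma~\ref{fill} for $100$-Lipschitz maps, and choose $N>2K/\epsilon$. We write $O(\delta)$ for a quantity bounded by $\delta$ times a constant which depends only on $N$. We will choose $\delta\leq(N+1)^{-1}$ so small that the finitely many terms $O(\delta)$ below are less than $\min\{1,\epsilon/2\}$. The endomorphisms $\sigma_I$ are those of $T$.

Suppose that $I$ and $J$ are words of the same degree and of length at most $2N+2$. By the comments following \eqref{words}, $c_{I,J}(T(t))$ is a product of boundedly many factors, each of which is the image of $c(T(t))^{\pm1}$ under an endomorphism depending continuously on $t$. We can substitute a homotopy of $c(T(\cdot))$ into this product. Using \eqref{perturb}, we deduce that
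\begin{equation}\label{smallpath}
t\mapsto u_I(t)\,c_{I,J}(T)\,u_J(t)^*\quad\text{is $O(\delta)$-small.}
\end{equation}
In particular, both endpoints of this path are within $O(\delta)$ of $1$. Define $1$-Lipschitz maps on $\UU(C)$ by $L_I(a)=u_I(1)\sigma_I(a)$. Then $L_{IJ}=L_IL_J$ for all words. For $I,J$ as above, \eqref{words} and \eqref{smallpath} give
\begin{equation}\label{commute}
\|L_I(a)-L_J(a)\|=O(\delta)\quad\text{for all $a\in\UU(C)$.}
\end{equation}

Consider a component $\Z/N_1\times\Z/N_2$ of $X_N$, and let $I_i$ be the word consisting of $N_i$ copies of $i$. Since $P_i$ is nonnegative and fixes $x$, we have
\[
|\Delta(u_{I_i})|=\Big|\sum_{j<N_i}P_i^j\Delta(u_i)\Big|\leq N_i\delta x\leq x.
\]
By Lemma~\ref{short}, the path $u_{I_i}$ is homotopic to a $40$-Lipschitz path $\zeta_i$ from $1$ to $L_{I_i}(1)$. By \eqref{commute}, there is a geodesic $g$ of length $O(\delta)$ from $1$ to $L_{I_2I_1}(1)^*L_{I_1I_2}(1)$. Define $a$ on the boundary of $[0,1]^2$ by
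\begin{align*}
a(t,1)&=\zeta_1(1-t),& a(0,t)&=L_{I_1}(\zeta_2(1-t)),\\
a(1,t)&=\zeta_2(1-t),& a(t,0)&=L_{I_2}(\zeta_1(1-t))\,g(1-t).
\end{align*}
These formulas agree at the corners, and $a$ is $100$-Lipschitz.

We claim that $a$ is null-homotopic. The route from $(1,1)$ to $(0,0)$ through $(0,1)$ gives a path homotopic to the pointwise product $u_{I_1}\sigma_{I_1}(u_{I_2})=u_{I_1I_2}$. The route through $(1,0)$ gives a path homotopic to $u_{I_2I_1}g$. So it suffices to show that the loop $u_{I_1I_2}g^*u_{I_2I_1}^*$ is null-homotopic. This loop is uniformly within $O(\delta)$ of the path \eqref{smallpath} for $I=I_1I_2$ and $J=I_2I_1$. Thus it is $O(\delta)$-small, and the claim follows.

By Lemma~\ref{fill}, $a$ extends to a $K$-Lipschitz map $a:[0,1]^2\to\UU(C)$. Set
\[
\tilde V(n):=L_1^{n_1}L_2^{n_2}\big(a(n_1/N_1,n_2/N_2)\big)\quad\text{for $0\leq n_i\leq N_i$.}
\]
When $n_1<N_1$ and $n_2<N_2$, the estimate \eqref{commute} gives
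\[
\|\tilde V(n+e_i)-L_i(\tilde V(n))\|\leq K/N+O(\delta).
\]
Together with the boundary values of $a$, it also gives
\[
\|\tilde V(N_1,n_2)-\tilde V(0,n_2)\|=O(\delta)\quad\text{and}\quad\|\tilde V(n_1,N_2)-\tilde V(n_1,0)\|=O(\delta).
\]
So the values for $0\leq n_i<N_i$, taken on each component of $X_N$, define a unitary $\tilde V\in\tilde C$ such that
\[
\|\tilde V-u_i(1)\tilde\sigma_i(\tilde V)\|\leq K/N+O(\delta)<\epsilon.
\]
For $\omega$-almost all $m$, the unitary $V=\hat\Phi_m(\tilde V)$ satisfies $\|V\sigma_i(V)^*-u_i(1)\|<\epsilon$ for $i=1,2$. This says that $\dist(VTV^*,T')<\epsilon$.
\end{proof}

\subsection{Existence and uniqueness}
For $m\in\R^{\Lambda^0}$ we write $h_m=\sum_v(m_v/x_v)Q_v$. Then the path $t\mapsto e^{2\pi ith_m}$ has determinant $m$.

\begin{thm}\label{existence}
Suppose that $\xi$ is a framing of $T$ with $y\cdot\Delta(\xi)=0$. Then there is a flat family $T'$ such that $(T,\xi)\sim(T',1)$. Consequently, a morphism $\kappa$ is induced by an equivariant homomorphism if and only if $\pr(\kappa)=0$.
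\end{thm}

\begin{proof}
By \eqref{PF} there exists $m$ such that $(1-P_1P_2)m=-\Delta(\xi)$. Consider the path with $u_1(t)=e^{2\pi ith_m}$ and $u_2(t)=e^{-2\pi ith_{P_2m}}$. By \eqref{detcurv}, transport along it adds $(1-P_2)m+(1-P_1)P_2m=-\Delta(\xi)$ to the determinant of the framing. So we may assume that $\Delta(\xi)=0$.

Choose $\delta_n$ decreasing to $0$ such that $\delta_n$ works in Proposition~\ref{stable} for $\epsilon=2^{-n}$. Proposition~\ref{flatten} with $\delta=\delta_n/2$ gives paths from $T$ to families $T^n$. Follow the $n$th path backwards and then the $(n+1)$st path forwards. The unitaries of the resulting path from $T^n$ to $T^{n+1}$ have determinants bounded by $\delta_nx$. Its curvature path is homotopic to the reverse of the transported framing of $T^n$ followed by that of $T^{n+1}$, and so is $\delta_n$-small. Hence there are $V_n\in\UU(C)$ such that $\dist(V_nT^nV_n^*,T^{n+1})<2^{-n}$.

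Let $W_n=V_{n-1}\cdots V_1$. Then the families $W_n^*T^nW_n$ form a Cauchy sequence. Their curvatures tend to $1$, so the limit $T'$ is flat. For large $n$, join $T$ to $T^n$ by the path above, then join $T^n$ to $W_n^*T^nW_n$ by conjugating along a path in $\UU(C)$, and finally join this family to $T'$ by a short path. The curvature stays close to $1$ during the last two steps. So $\xi$ is transported to a $1$-small loop, and $(T,\xi)\sim(T',1)$.

The last assertion now follows from the comments after the definition of $\pr(\kappa)$.
\end{proof}

\begin{thm}\label{uniqueness}
Suppose that $T$ and $T'$ are flat families such that $(T,1)\sim(T',1)$, and let $\phi,\phi':C^*(\Lambda)\to D$ be the corresponding homomorphisms. Then there exists $z\in\TT^2$ such that $\phi\approx\phi'\circ\gamma_z$.
\end{thm}

\begin{proof}
Choose a path $u(t)T$ from $T$ to $T'$ whose curvature loop is null-homotopic. Write $\Delta(u_i)=b_ix+\ell_i$ with $b_i\in\R$ and $\ell_i\in y^\perp$. Then \eqref{detcurv} gives $(1-P_2)\ell_1=(1-P_1)\ell_2$, and hence
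\[
(1-P_i)(\ell_1+P_1\ell_2)=(1-P_1P_2)\ell_i\quad\text{for $i=1,2$.}
\]
So by \eqref{PF} there exists $m\in y^\perp$ such that $\ell_i=(1-P_i)m$ for both $i$.

Let $V(t)=e^{-2\pi ith_m}$, and extend the path by the families
\[
T''_e(t)=e^{-2\pi itb_j}\,V(t)T'_eV(t)^*\quad\text{for $e\in\Lambda^{e_j}$ and $0\leq t\leq1$.}
\]
These families are flat, so the curvature loop is still null-homotopic. The extension adds $-b_jx-(1-P_j)m$ to $\Delta(u_j)$, so both determinants are now $0$. Thus Proposition~\ref{stable} applies for every $\epsilon$, and $T''(1)$ is a limit of conjugates of $T$. Since $T''(1)$ corresponds to $\Ad V(1)\circ\phi'\circ\gamma_z$ with $z_j=e^{-2\pi ib_j}$, the result follows.
\end{proof}

\section{The classification}\label{secclass}

\begin{thm}\label{main}
Suppose that $\Lambda$ and $\Gamma$ are finite, primitive, aperiodic $2$-graphs, and that $r\in\R^2$ has rationally independent coordinates. Then the following are equivalent.
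\begin{enumerate}
\item[(a)] There is an isomorphism of $C^*(\Lambda)$ onto $C^*(\Gamma)$ which intertwines the dynamics $\alpha^r$.
\item[(b)] There is an isomorphism of $C^*(\Lambda)$ onto $C^*(\Gamma)$ which intertwines the gauge actions.
\item[(c)] There is an isomorphism $\kappa:G_\Lambda\to G_\Gamma$ of dimension modules such that $\pr(\kappa)=0$.
\end{enumerate}
Every $\kappa$ as in \textup{(c)} is induced by an isomorphism as in \textup{(b)}.
\end{thm}

Two homomorphisms which induce the same morphism need not satisfy the hypothesis of Theorem~\ref{uniqueness}. The next lemma uses the full strength of Theorem~\ref{existence} to correct this.

\begin{lem}\label{inverse}
Suppose that $\phi:C^*(\Lambda)\to C^*(\Gamma)$ and $\psi:C^*(\Gamma)\to C^*(\Lambda)$ are equivariant homomorphisms such that $\phi_*$ and $\psi_*$ are mutually inverse. Then there is an equivariant homomorphism $\phi':C^*(\Lambda)\to C^*(\Gamma)$ such that $\phi'_*=\phi_*$ and $\psi\circ\phi'\approx\id$.
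\end{lem}

\begin{proof}
Take $Q_v=\phi(s_v)$ and $T_e=\phi(s_e)$. Since $[\psi(Q_v)]=[s_v]$, we may conjugate $\psi$ by a unitary in the core and assume that $\psi(Q_v)=s_v$. Let $C'$ be the algebra of \S\ref{secpar} for the identity morphism of $G_\Lambda$ and the projections $s_v$. Then $\psi$ maps $C$ into $C'$, and it maps skeleton families to skeleton families, preserving curvature. It preserves $\btau$, because the traces on the cores are unique. Since $\psi_*$ is an isomorphism, so is $K_0(C)\to K_0(C')$, and hence so is $\pi_1(\UU(C))\to\pi_1(\UU(C'))$.

Write $T^0=(s_e)$ for the canonical flat family in $C^*(\Lambda)$, and join it to the flat family $\psi(T)$ by a path. The curvature along this path is a loop $\eta$ in $\UU(C')$ such that $(T^0,1)\sim(\psi(T),\eta)$. In particular, $y\cdot\Delta(\eta)=0$. Choose a loop $\xi$ in $\UU(C)$ such that $\psi(\xi)$ is homotopic to $\eta$. Then $\xi$ is a framing of $T$ with $y\cdot\Delta(\xi)=0$. So Theorem~\ref{existence} gives a flat family $T'$ such that $(T,\xi)\sim(T',1)$. Applying $\psi$, we get
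\[
(\psi(T'),1)\sim(\psi(T),\eta)\sim(T^0,1).
\]
Let $\phi''$ be the homomorphism corresponding to $T'$. Theorem~\ref{uniqueness} gives $z\in\TT^2$ such that $\psi\circ\phi''\circ\gamma_z\approx\id$, and we take $\phi'=\phi''\circ\gamma_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\{e^{itr}:t\in\R\}$ is dense in $\TT^2$, (a) and (b) are equivalent. We saw in \S\ref{secpar} that (b) implies (c).

Suppose that $\kappa$ is as in (c). Theorem~\ref{existence} gives an equivariant homomorphism $\phi$ with $\phi_*=\kappa$. We claim that $\pr(\kappa^{-1})=0$. Take a framed skeleton family for $\kappa^{-1}$. Its image under $\phi$ is a framed skeleton family for the identity morphism of $G_\Gamma$, and the framing has the same determinant. Since $\tau(G_\Lambda)=\tau(G_\Gamma)$, the two morphisms also have the same group $\Xi$. Thus $\pr(\kappa^{-1})=\pr(\id)=0$. So there is an equivariant homomorphism $\psi$ with $\psi_*=\kappa^{-1}$.

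Lemma~\ref{inverse} gives $\phi'$ such that $\phi'_*=\kappa$ and $\psi\circ\phi'\approx\id$. Applying it again, with the roles of the graphs reversed, gives $\psi'$ such that $\phi'\circ\psi'\approx\id$. Then $\psi\approx\psi\circ\phi'\circ\psi'\approx\psi'$, and hence $\phi'\circ\psi\approx\id$.

Elliott's approximate intertwining argument \cite[Corollary~2.3.4]{R2} now gives an isomorphism which is a pointwise limit of maps $\Ad V_n\circ\phi'$. In that argument the $V_n$ are built from the unitaries which implement the two equivalences, by taking products, adjoints and images under $\phi'$ and $\psi$. So they lie in the core. Therefore the isomorphism is equivariant and induces $\kappa$.
\end{proof}

\begin{cor}\label{count}
Suppose that $A_1$ and $A_2$ are the vertex matrices of a finite primitive $2$-graph, and let $d$ be the degree of the algebraic number $\rho_1\rho_2$.
\begin{enumerate}
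\item[(a)] The aperiodic graphs with these vertex matrices give at most $2^d$ conjugacy classes of gauge actions.
\item[(b)] Suppose that $A_1A_2$ is nilpotent modulo $2$, and that $\Lambda$ is an aperiodic graph with these vertex matrices. Then the gauge actions of $\Lambda$ and another primitive aperiodic graph $\Gamma$ are conjugate if and only if $G_\Lambda$ and $G_\Gamma$ are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), we may assume that the graphs have the same skeleton. Fix one of them, and let $S_\Gamma$ be the matrix which compares its rule with that of $\Gamma$. The matrix which compares $\Gamma$ and $\Gamma'$ is congruent to $S_\Gamma-S_{\Gamma'}$ modulo $2$. So by Proposition~\ref{formula} and Theorem~\ref{main}, the conjugacy class for $\Gamma$ is determined by the image of $y^TS_\Gamma x$ in $\Xi/2\Xi$. The entries of $x$ and $y$ lie in the field $\mathbb Q(\rho_1\rho_2)$, and hence so do $\rho_1$ and $\rho_2$. Thus $\Xi$ is torsion-free of rank at most $d$, and $|\Xi/2\Xi|\leq2^d$.

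In (b) we have $G_\Lambda=2G_\Lambda$. So for any isomorphism $\kappa:G_\Lambda\to G_\Gamma$ we have $\Xi=2\Xi$, and $\pr(\kappa)=0$ by Proposition~\ref{formula}.
\end{proof}

\section{Graphs with one or two vertices}\label{secex}

\subsection{Graphs with one vertex}
A $2$-graph with one vertex, $m$ blue edges $a_j$ and $n$ red edges $b_k$ is given by a permutation $\vartheta$ of $\{1,\dots,m\}\times\{1,\dots,n\}$, through the rule $a_jb_k=b_{k'}a_{j'}$ when $\vartheta(j,k)=(j',k')$. We denote it by $\Lambda_\vartheta$. The identity permutation gives the algebra $\OO_m\otimes\OO_n$. When $\ln m$ and $\ln n$ are rationally independent, every $\Lambda_\vartheta$ is aperiodic; see \cite{DY} for the other cases.

\begin{cor}\label{onevertex}
Suppose that $\Lambda_\vartheta$ and $\Lambda_{\vartheta'}$ are aperiodic graphs with one vertex, $m$ blue edges and $n$ red edges. If $mn$ is even, then their gauge actions are conjugate. If $mn$ is odd, then their gauge actions are conjugate if and only if $\vartheta$ and $\vartheta'$ have the same sign.
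\end{cor}

\begin{proof}
The dimension module is $\Z[1/mn]$, and its only automorphism is the identity. We have $x=y=1$ and $\Xi=\Z[1/mn]$, and $S=0$ exactly when the signs agree. Since $1\in2\Xi$ if and only if $mn$ is even, the result follows from Proposition~\ref{formula} and Theorem~\ref{main}.
\end{proof}

\begin{example}
Take $m=3$ and $n=5$. The $15!$ graphs $\Lambda_\vartheta$ have the same vertex matrices, and hence the same dimension module. By the $K$-theory computations in \cite{Ev} and the Kirchberg--Phillips theorem, all their algebras are isomorphic to $\OO_3\otimes\OO_5$. Each has a unique KMS state for the preferred dynamics, which is given by the same formula in every case. Nevertheless, the preferred dynamics fall into two conjugacy classes. Only the even permutations give the product dynamics on $\OO_3\otimes\OO_5$.
\end{example}

\subsection{Graphs with two vertices}
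The bound in Corollary~\ref{count}(a) can also be attained when $d>1$.

\begin{example}
Consider the skeleton with vertex matrices
\[
A_1=\begin{pmatrix}2&1\\1&1\end{pmatrix}\quad\text{and}\quad A_2=\begin{pmatrix}3&0\\0&3\end{pmatrix}.
\]
It supports $6!\,(3!)^3=155520$ factorisation rules. With $g=(1+\sqrt5)/2$, we have $\rho_1=g^2$, $\rho_2=3$, $x=(g^{-1},g^{-2})$, and $y=bx$ for a constant $b$. Since $g$ is a unit in $\Z[g]$, the numbers $\ln\rho_1$ and $\ln\rho_2$ are rationally independent, and all these graphs are aperiodic.

The dimension module is torsion-free of rank two, and so is its image under $\tau$. Thus $\tau$ is injective, and the only automorphism of the dimension module is the identity. We have $\Xi=b\,\Z[g,1/3]$, so $\Xi/2\Xi$ has four elements, and
\[
y^TSx=b\big(S(1,1)g^{-2}+(S(1,2)+S(2,1))g^{-3}+S(2,2)g^{-4}\big).
\]
Each entry of $A_1A_2$ is at least $2$, so every matrix $S$ of zeros and ones occurs. Since $g^{-2}$ and $g^{-3}$ form a basis for $\Z[g]$, all four classes in $\Xi/2\Xi$ occur. So this skeleton supports exactly four conjugacy classes of preferred dynamics.
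\end{example}

\begin{rmk}
We have not classified the systems of reducible graphs, or of graphs of rank $k\geq3$. For a reducible graph the core need not have a unique trace, and we used uniqueness throughout. For $k\geq3$ there is a curvature for each pair of colours. These curvatures satisfy relations among themselves, and the proof of Proposition~\ref{flatten} does not take such relations into account.
\end{rmk}

\appendix

\section{Unitaries in AF algebras}

Here $C$, $\btau$ and $\Delta$ are as in \S\ref{secpar}. Results like these were proved for UHF algebras in \cite{Nak,KM}.

\begin{lem}\label{short}
Suppose that $\xi:[0,1]\to\UU(C)$ is a path with $\xi(0)=1$ and $|\Delta(\xi)|\leq x$. Then $\xi$ is homotopic to a $40$-Lipschitz path $\zeta$ such that $\Delta(\zeta|_{[0,t]})=t\Delta(\xi)$ for all $t$.
\end{lem}

\begin{proof}
Since $C$ is AF, $\xi$ is homotopic to a path in a finite-dimensional unital subalgebra $F$ followed by a path of length less than $1/10$. Two paths of unitary matrices with the same endpoints are homotopic when the arguments of their determinants have the same total increment. So we may take the first path to be $e^{2\pi ith}$ for a self-adjoint $h\in F$. Then $|\btau(h)|\leq1.1x$, so every tracial state of $C$ maps $h$ into $[-1.1,1.1]$. By a compactness argument, we can enlarge $F$ so that every tracial state of $F$ maps $h$ into $[-1.2,1.2]$.

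Suppose that two eigenvalues of $h$ in one summand of $F$ differ by more than $1$. Subtracting $1$ from the larger and adding $1$ to the smaller does not change the homotopy class of $e^{2\pi ith}$, and it decreases the sum of the squares of the eigenvalues. So we may assume that the eigenvalues in each summand lie in an interval of length $1$. Then $\|h\|\leq2.2$, and $\xi$ is homotopic to a $14$-Lipschitz path $\zeta_0$.

Set $m(t)=t\Delta(\xi)-\Delta(\zeta_0|_{[0,t]})$ and $\zeta(t)=e^{2\pi ih_{m(t)}}\zeta_0(t)$, where $h_m=\sum_v(m_v/x_v)Q_v$. The first factor is a null-homotopic loop, and it is $(2\pi+14)$-Lipschitz. So $\zeta$ has the required properties.
\end{proof}

\begin{lem}\label{fill}
For each $L$ there exists $K$ such that every null-homotopic $L$-Lipschitz map from the boundary of $[0,1]^2$ to $\UU(C)$ has a $K$-Lipschitz extension $[0,1]^2\to\UU(C)$.
\end{lem}

\begin{proof}
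Suppose not, and choose such maps $f_n$ with no $n$-Lipschitz extension. Together they define a Lipschitz loop $f$ in the unitary group of $\ell^\infty(\N,C)$. Fix a fine subdivision of the boundary, independent of $n$. Approximate the values of $f_n$ at the points of subdivision by unitaries in a finite-dimensional subalgebra $F_n$, and join them by geodesics. This gives a loop $f'=(f'_n)$ in the unitary group of $M:=\prod_nF_n$ with $\|f-f'\|<1$. After enlarging the $F_n$, we may assume that each $f_n'$ is null-homotopic in $\UU(F_n)$.

The algebra $M$ is a finite von Neumann algebra, so $\pi_1(\UU(M))$ is naturally isomorphic to $K_0(M)$ by a theorem of Handelman \cite{Han}. The map $K_0(M)\to\prod_nK_0(F_n)$ is injective, because projections over $M$ are equivalent when their components are. Thus $f'$ is null-homotopic, and hence so is $f$. So $f$ has a continuous unitary extension to the square. Approximate this extension by a Lipschitz map into $\ell^\infty(\N,C)$ with the same boundary values, and take the unitary part. The components of the resulting map are extensions of the $f_n$ with a common Lipschitz constant, which is a contradiction.
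\end{proof}

\end{document}
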